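\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

\title[Non-commutative classical limits]{Non-commutative classical limits\\ of quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_q$ be a quantum cluster algebra and $\A$ the cluster algebra with the same exchange matrix. Geiss-Leclerc-Schr\"oer proved under two hypotheses that $\A_q$ is a flat deformation of $\A$, and the general case was left open. We show that the general statement is false: the quotient $\A_q/(q^{1/2}-1)$ need not even be commutative, because $\A$ need not be closed under the Gekhtman-Shapiro-Vainshtein Poisson bracket. This happens for a positively graded cluster algebra of surface type, and also for a quiver with invertible exchange matrix and no frozen vertices.
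\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A cluster algebra $\A=\A(\tB)$ \cite{FZ1} is generated by a family of Laurent polynomials, the cluster variables, which are produced recursively from an integer matrix $\tB$. Gekhtman-Shapiro-Vainshtein \cite{GSV} found that a skew-symmetric form $\Lambda$ compatible with $\tB$ defines a Poisson bracket $\{\cdot,\cdot\}_\Lambda$ on the fraction field of $\A$ for which every cluster is log-canonical. From the same data, Berenstein-Zelevinsky \cite{BZ} constructed the {\em quantum cluster algebra} $\A_q=\A_q(\Lambda,\tB)$ as a subalgebra of a quantum torus.

Setting $q^{1/2}=1$ turns quantum cluster variables into cluster variables, and so gives a surjection
\begin{equation}\label{eqn:pi}
\pi:\A_1:=\A_q/(q^{1/2}-1)\A_q\longrightarrow \A .
\end{equation}
To say that $\A_q$ is a {\em flat deformation} of $\A$ is to say that $\pi$ is an isomorphism. This does not follow from the definitions, since an element of $\A_q$ may be divisible by $q^{1/2}-1$ in the quantum torus without being so in $\A_q$.

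The problem was isolated by Geiss-Leclerc-Schr\"oer \cite{GLS}, who proved that $\pi$ is an isomorphism provided that
\begin{enumerate}
\item[(a)] $\A$ coincides with its upper cluster algebra, and
\item[(b)] $\A$ has a grading with finite dimensional homogeneous components.
\end{enumerate}
Flatness is also known in many cases where $\A_q$ has an explicit basis. These include acyclic seeds with invertible frozen variables \cite{BFZ,BZ}, unpunctured surfaces with at least two marked points and invertible boundary arcs \cite{Mu}, and large classes of quantized coordinate rings \cite{KKKO,GY}. As far as we know, it has remained open whether $\pi$ is always an isomorphism, and whether $\A$ is always a Poisson subalgebra of its fraction field. In this paper we answer both questions in the negative.

\subsection{Main results}

We work over a field $\kk$ of characteristic zero, and frozen variables are not inverted.\footnote{The non-commutativity statements below imply the same statements over $\Z[q^{\pm1/2}]$, since divisibility by $q^{1/2}-1$ is preserved by extension of scalars.} If $\A_1$ is commutative, then $\A$ is closed under $\{\cdot,\cdot\}_\Lambda$ (Lemma \ref{lem:criterion}). So it suffices to find two cluster variables whose bracket lies outside $\A$.

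We find them on a surface. There the product of two arcs is the sum of all smoothings of their crossings, and their bracket is a weighted sum of the same smoothings. We take two arcs $\alpha,\beta$ which meet their five crossings in the orders $1,2,3,4,5$ and $1,2,4,5,3$ respectively. Two of the smoothings have different weights, and neither occurs in the product of any other pair of arcs with the same endpoints and no greater total length. One extra frozen variable records the length, and we obtain our first main result.

\begin{theorem}[=Theorem \ref{thm:surface}]\label{thm1}
There is an extended exchange matrix $\tB$ of full rank, whose principal part comes from a triangulated unpunctured surface, such that $\A(\tB)$ satisfies {\rm (b)} and is not closed under $\{\cdot,\cdot\}_\Lambda$ for any compatible $\Lambda$. For every quantization, $\A_1$ is non-commutative, and some homogeneous component of $\A_q\otimes\kk(q^{1/2})$ has strictly larger dimension than the corresponding component of $\A(\tB)$.
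\end{theorem}

Thus hypothesis (a) cannot be removed from the theorem of \cite{GLS}. One might suspect that the failure comes only from not inverting the frozen variables, a choice which is known to affect (a) \cite{BMS}. Our second main result shows that non-invertible frozen variables can be imitated by mutable ones.

\begin{theorem}[=Theorem \ref{thm:retract}]\label{thm2}
Let $\tB$ be an extended exchange matrix of full rank with skew-symmetric principal part, and let $\mathcal{F}$ be the fraction field of $\A(\tB)$. Then $\tB$ is a submatrix of an invertible skew-symmetric integer matrix $B$, with four or five more rows, such that $\A(\tB)$ is a retract of $\A(B)$ and $\A(B)\cap\mathcal{F}=\A(\tB)$.
\end{theorem}

Combining the two gives a counterexample which does not depend on any convention about coefficients.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm3}
There is an invertible skew-symmetric integer matrix $B$ of size at most $30$ such that the coefficient-free cluster algebra $\A(B)$ has the following properties.
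\begin{enumerate}
\item For every quantization of $B$, the algebra $\A_1$ is non-commutative and has zero divisors. In particular $\A_q$ is not a flat deformation of $\A(B)$.
\item The only Poisson bracket on $\A(B)$ for which all clusters are log-canonical is zero.
\end{enumerate}
\end{theorem}

\begin{remark}
In these examples $\A_q$ has no basis which stays linearly independent in the Laurent polynomial ring at $q^{1/2}=1$. So it has no basis of pointed elements with distinct degrees in the sense of \cite{Qin}, and in particular none consisting of quantum theta functions \cite{DM}. We make no claim about flatness of quantum {\em upper} cluster algebras, or about the case where {\rm (a)} holds but {\rm (b)} does not.
\end{remark}

\subsection{A reader's guide}

Section \ref{sec:cluster} collects the facts on cluster algebras that we use, and reduces the problem to one about Poisson brackets. Section \ref{sec:skein} recalls Muller's skein algebra and introduces the grading by length. The pair of arcs is studied in Section \ref{sec:five}, where the key step is Lemma \ref{lem:key}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec:unfreeze}. The proof of Theorem \ref{thm2} does not involve surfaces and can be read right after Section \ref{sec:cluster}.

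\section{Cluster algebras and their quantizations}\label{sec:cluster}

\subsection{Laurent expansions}

We follow \cite{FZ1,BFZ} for the definitions of seeds and mutations.

\begin{notation}
Let $K$ and $J$ be finite sets of {\em mutable} and {\em frozen} indices. An {\em extended exchange matrix} is an integer matrix $\tB=(b_{ik})$ with rows indexed by $K\sqcup J$ and columns $b_k$ indexed by $K$. Its $K\times K$ block, the {\em principal part}, will always be skew-symmetric. We say that $\tB$ has {\em full rank} if the $b_k$ are linearly independent. The initial exchange relations are
$$x_kx_k'=E_k:=x^{[b_k]_+}+x^{[-b_k]_+},$$
where $[\cdot]_+$ is the componentwise positive part. We write $\A(\tB)$ for the $\kk$-algebra generated by all cluster variables and by the $x_j$, $j\in J$.
\end{notation}

We will use the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
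\item {\rm (\cite{FZ1}, \cite[Corollary 6.3]{FZ4})} Every cluster variable is a Laurent polynomial with integer coefficients in every extended cluster. Any two exponents in its initial expansion differ by a linear combination of the $b_k$.
\item {\rm (\cite[Corollary 1.9 and Lemma 4.1]{BFZ})} Suppose that $J=\emptyset$ and $\tB$ is invertible. Then $f\in\Z[x^{\pm1}]$ is a Laurent polynomial in every cluster if and only if, for all $k$ and all $r\geq1$, the coefficient of $x_k^{-r}$ in $f$ is divisible by $E_k^r$.
\item {\rm (\cite{CL})} If no negative power of $x_k$ occurs in a cluster variable $u$, then $u$ and $x_k$ lie in a common cluster. A set of cluster variables, any two of which lie in a common cluster, is contained in a cluster. The seeds whose clusters contain a given set of cluster variables form a connected subgraph of the exchange graph.
\end{enumerate}
\end{theorem}

A {\em grading} is an assignment of degrees to the $x_i$ for which every $E_k$ is homogeneous. By Theorem \ref{thm:known}(1), all cluster variables, and hence all exchange relations, are then homogeneous.

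\subsection{The semi-classical limit}

\begin{definition}
A skew-symmetric matrix $\Lambda=(\lambda_{ij})_{i,j\in K\sqcup J}$ over $\kk$ is {\em compatible} with $\tB$ if there are nonzero scalars $d_k$ such that
\begin{equation}\label{eqn:compatible}
\sum_i b_{ik}\lambda_{ij}=d_k\delta_{kj}\qquad(k\in K,\ j\in K\sqcup J).
\end{equation}
Its Poisson bracket is $\{x^m,x^n\}_\Lambda=\Lambda(m,n)x^{m+n}$. We call $\Lambda$ a {\em quantization} of $\tB$ if it is integral and all $d_k>0$.
\end{definition}

Put $R=\kk[q^{\pm1/2}]$ and $p=q^{1/2}-1$. A quantization defines a quantum torus $\T_q=\bigoplus_mRX^m$ with $X^mX^n=q^{\Lambda(m,n)/2}X^{m+n}$. The algebra $\A_q\subset\T_q$ is generated over $R$ by the quantum cluster variables and the $X_j$, $j\in J$ \cite{BZ}. Reduction modulo $p$ is a homomorphism $\spe:\T_q\to\kk[x^{\pm1}]$ which takes each quantum cluster variable to the corresponding cluster variable; it induces the map \eqref{eqn:pi}. Checking on monomials, we get
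\begin{equation}\label{eqn:limit}
\spe\left(\frac{FG-GF}{2p}\right)=\{\spe F,\spe G\}_\Lambda\qquad(F,G\in\T_q).
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\Lambda$ be a quantization of $\tB$, and let $u,u'$ be cluster variables with $\{u,u'\}_\Lambda\notin\A(\tB)$. Let $U,U'$ be the corresponding quantum cluster variables. Then $UU'-U'U$ is a nonzero element of $\ker\pi\subset\A_1$, and it is a zero divisor.
\end{lemma}

\begin{proof}
Write $UU'-U'U=2pZ$ with $Z\in\T_q$. By \eqref{eqn:limit} we have $\spe Z\notin\A(\tB)$, so $Z\notin\A_q$. Hence the commutator is nonzero in $\A_1$, and it is clearly killed by $\pi$. If all entries of $m$ are large, then $X^mZ$ is a polynomial in the $X_i$, so $X^m(UU'-U'U)\in p\A_q$. Finally $X^m\neq0$ in $\A_1$ because $\pi(X^m)=x^m$.
\end{proof}

The next lemma shows that the choice of $\Lambda$ will not matter.

\begin{lemma}\label{lem:compare}
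Suppose that the quiver of the principal part of $\tB$ is connected, and that $\Lambda,\Lambda'$ are compatible with $\tB$. Then for any cluster variables $u,u'$ there are $c\in\kk^\times$ and $c'\in\kk$ with
$\{u,u'\}_{\Lambda'}=c\{u,u'\}_\Lambda+c'uu'$.
\end{lemma}

\begin{proof}
By \eqref{eqn:compatible} we have $\Lambda(b_k,b_l)=d_kb_{kl}$. This is skew-symmetric in $k,l$, so $d_k=d_l$ whenever $b_{kl}\neq0$. Thus all $d_k$ are equal, and the same holds for $\Lambda'$. So for some $c\neq0$ every $b_k$ lies in the kernel of $\Lambda'-c\Lambda$. By Theorem \ref{thm:known}(1), $(\Lambda'-c\Lambda)(m,n)$ takes a single value $c'$ as $m$ and $n$ range over the exponents of $u$ and $u'$.
\end{proof}

\section{Skein algebras}\label{sec:skein}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)\leq0$. Let $M\subset\partial\Sigma$ be a finite set with $|M|\geq2$ which meets every boundary component.

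\subsection{Arcs as cluster variables}

An {\em arc} is a non-contractible path with endpoints in $M$ and embedded interior, taken up to isotopy. We include the {\em boundary arcs}, which are isotopic to a segment of $\partial\Sigma$ between consecutive marked points. A {\em simple multicurve} is a union of arcs and non-contractible loops with no crossings in the interior of $\Sigma$.

A triangulation $\Delta$ has a signed adjacency matrix $B^\Delta$, whose mutable and frozen indices are the interior and boundary arcs of $\Delta$ \cite{FST}. As there are no punctures, an interior side of a triangle has a nonzero entry with each of the other two sides. In particular the principal part of $B^\Delta$ is connected.

\begin{theorem}[Muller \cite{Mu}; see also \cite{FST,FT}]\label{thm:muller}
The skein algebra $\Sk_q(\Sigma)$ over $R$ has the following properties.
\begin{enumerate}
\item It is free over $R$, with basis the homotopy classes $[c]$ of simple multicurves.
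\item If two arcs $\gamma,\gamma'$ are transverse and have no common endpoint, then
$$[\gamma][\gamma']=\sum_sq^{n(s)}[s],\qquad[\gamma'][\gamma]=\sum_sq^{-n(s)}[s].$$
Here $s$ runs over all ways of smoothing the crossings, and a contractible loop stands for the scalar $-q^2-q^{-2}$. The integer $n(s)$ is a sum over the crossings, to which the two smoothings of a crossing contribute $+1$ and $-1$.
\item The arcs of $\Delta$ satisfy $[\gamma][\delta]=q^{\lambda_{\gamma\delta}}[\delta][\gamma]$ for a matrix $\Lambda^\Delta$ compatible with $B^\Delta$.
\item The algebra $S:=\Sk_q(\Sigma)/(p)$ is commutative and embeds in the Laurent polynomial ring on the arcs of $\Delta$. The classes $x_\gamma\in S$ of all arcs are the cluster and frozen variables of $\A(B^\Delta)$. Mutations are flips, and the exchange relations are the Ptolemy relations
$$x_\epsilon x_{\epsilon'}=x_{\gamma_1}x_{\gamma_3}+x_{\gamma_2}x_{\gamma_4},$$
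where $\epsilon,\epsilon'$ are the diagonals of a quadrilateral with consecutive sides $\gamma_1,\dots,\gamma_4$.
\end{enumerate}
\end{theorem}

The expression $(FG-GF)/2p$ induces a biderivation on $S$. By (3) it agrees with $\{\cdot,\cdot\}_{\Lambda^\Delta}$ on the arcs of $\Delta$, and so by (4) it agrees with it everywhere. In the situation of (2) we therefore have the following analogue of Goldman's formula \cite{Go}:
\begin{equation}\label{eqn:goldman}
x_\gamma x_{\gamma'}=\sum_s[s],\qquad\{x_\gamma,x_{\gamma'}\}_{\Lambda^\Delta}=2\sum_sn(s)[s].
\end{equation}

\subsection{The grading by length}\label{sec:length}

We now attach a frozen variable to a lamination, as in the works of Fock-Goncharov \cite{FG} and Fomin-Thurston \cite{FT}. Let $L\subset\Sigma\setminus M$ be a finite disjoint union of properly embedded intervals which cuts $\Sigma$ into discs.

The {\em length} $\ell(\gamma)$ of an arc is the least number of points in which an embedded representative meets $L$. By removing bigons, one sees that this is the number of lifts of components of $L$ to the universal cover which separate the endpoints of a lift of $\gamma$. There are finitely many arcs of each length.

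\begin{lemma}\label{lem:ptolemy}
For a quadrilateral as in Theorem \ref{thm:muller}(4), we have
$$\ell(\epsilon)+\ell(\epsilon')=\max\{\ell(\gamma_1)+\ell(\gamma_3),\ \ell(\gamma_2)+\ell(\gamma_4)\}.$$
\end{lemma}

\begin{proof}
Lift the quadrilateral to the universal cover. Let $n_0$ be the number of lifts of components of $L$ which separate one vertex from the other three. Let $n_1,n_2$ be the numbers realizing the two partitions into pairs of adjacent vertices. Lifts of these last two kinds would cross each other, so $n_1n_2=0$. The left-hand side is $n_0+2n_1+2n_2$, and the two sums on the right are $n_0+2n_1$ and $n_0+2n_2$.
\end{proof}

\begin{definition}
Let $\tB_L$ be obtained from $B^\Delta$ by adding one frozen variable $t$, whose row is $b_{tk}=-\sum_{\gamma\in\Delta}\ell(\gamma)b_{\gamma k}$.
\end{definition}

The matrix $\Lambda^\Delta\oplus0$ is compatible with $\tB_L$, so $\tB_L$ has full rank. For an arc $\gamma$, let $\partial\gamma\in\Z^M$ denote the sum of its two endpoints.

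\begin{prop}\label{prop:graded}
The algebra $\A(\tB_L)$ is $(\Z^M\oplus\Z)$-graded, with $\deg t=(0,1)$. Its cluster and frozen variables other than $t$ are elements $\hat x_\gamma$, one for each arc $\gamma$, with
$$\deg\hat x_\gamma=(\partial\gamma,\ell(\gamma)),\qquad\hat x_\gamma|_{t=1}=x_\gamma.$$
\end{prop}

\begin{proof}
Give the initial variables the stated degrees. The initial exchange polynomials are homogeneous in the first component by the Ptolemy relations, and in the second by the choice of $b_{tk}$. Setting $t=1$ recovers the seeds of $\A(B^\Delta)$, so every exchange relation has the form
$$\hat x_\epsilon\hat x_{\epsilon'}=t^r\hat x_{\gamma_1}\hat x_{\gamma_3}+t^{r'}\hat x_{\gamma_2}\hat x_{\gamma_4},\qquad\min\{r,r'\}=0.$$
It is homogeneous, so the degree formula follows by induction on the number of flips from Lemma \ref{lem:ptolemy}. A homogeneous element is determined by its degree and its value at $t=1$, so $\hat x_\gamma$ depends only on $\gamma$.
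\end{proof}

\section{A pair of arcs with five crossings}\label{sec:five}

\subsection{The surface}

Let $\Gamma$ be the graph with four leaves $a,a',b,b'$ and five $4$-valent vertices $1,\dots,5$ which is the union of two edge-disjoint paths
$$\alpha:\ a,1,2,3,4,5,a',\qquad\qquad\beta:\ b,1,2,4,5,3,b'.$$
We label their edges in order by $\alpha_0,\dots,\alpha_5$ and $\beta_0,\dots,\beta_5$. There are eight inner edges, among which are two pairs of parallel ones: $\alpha_1,\beta_1$ join $1$ to $2$, and $\alpha_4,\beta_3$ join $4$ to $5$.

At each $4$-valent vertex, choose either of the two cyclic orders in which the edges of $\alpha$ and $\beta$ alternate. Let $\Sigma$ be the resulting oriented ribbon surface. It consists of five discs and eight bands, and the four leaves lie on its boundary. Since $\chi(\Sigma)=-3$, it has at most five boundary components.

Let $M$ consist of $a,a',b,b'$ together with one point on each boundary component which contains none of them, so that $|M|\leq8$. Let $L$ be the union of the eight cocores of the bands, chosen to avoid $M$. Then $\alpha$ and $\beta$ are arcs of length $4$, and they cross at the five vertices.

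\begin{definition}
A {\em state} $\sigma$ is a choice, at each of the vertices $1,\dots,5$, of one of the three ways of grouping the four incident edges into two pairs. The pairing of opposite edges is called a {\em crossing}, and a state is {\em smooth} if it has no crossings. Joining the edges according to $\sigma$ gives an immersed multicurve $c(\sigma)$ in $\Sigma$.
\end{definition}

The components of $c(\sigma)$ are reduced paths and cyclically reduced loops in $\Gamma$, because each edge is used once. Since $\Sigma$ deformation retracts to $\Gamma$, these paths and loops are non-contractible and are determined by their homotopy classes. They in turn determine $\sigma$. Hence the $32$ smooth states give $32$ distinct basis elements $[c(\sigma)]$ of $S$.

These are the terms of $x_\alpha x_\beta$. The product of a boundary arc with any arc is a single basis element, so $\alpha$ and $\beta$ are interior arcs.

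\begin{definition}
Let $\sigma_+$ and $\sigma_-$ be the smooth states in the following table, which differ only at the vertex $3$.
$$
\begin{array}{c|c|c|c}
\text{vertex}&\text{crossing}&\sigma_+&\sigma_-\\ \hline
1&(\alpha_0\alpha_1)(\beta_0\beta_1)&(\alpha_0\beta_0)(\alpha_1\beta_1)&(\alpha_0\beta_0)(\alpha_1\beta_1)\\
2&(\alpha_1\alpha_2)(\beta_1\beta_2)&(\alpha_1\beta_1)(\alpha_2\beta_2)&(\alpha_1\beta_1)(\alpha_2\beta_2)\\
3&(\alpha_2\alpha_3)(\beta_4\beta_5)&(\alpha_2\beta_5)(\alpha_3\beta_4)&(\alpha_2\beta_4)(\alpha_3\beta_5)\\
4&(\alpha_3\alpha_4)(\beta_2\beta_3)&(\alpha_3\beta_2)(\alpha_4\beta_3)&(\alpha_3\beta_2)(\alpha_4\beta_3)\\
5&(\alpha_4\alpha_5)(\beta_3\beta_4)&(\alpha_4\beta_3)(\alpha_5\beta_4)&(\alpha_4\beta_3)(\alpha_5\beta_4)
\end{array}
$$
Let $\mu:S\to\kk$ be the coefficient of $[c(\sigma_+)]$ minus the coefficient of $[c(\sigma_-)]$.
\end{definition}

Since $n(\sigma_+)-n(\sigma_-)=\pm2$, the formulas \eqref{eqn:goldman} give
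\begin{equation}\label{eqn:mu}
\mu(x_\alpha x_\beta)=0,\qquad\mu\left(\{x_\alpha,x_\beta\}_{\Lambda^\Delta}\right)=\pm4.
\end{equation}

\subsection{Forced crossings}

Both $c(\sigma_+)$ and $c(\sigma_-)$ contain the two loops formed by the pairs of parallel edges. We will see that two short arcs can produce such a loop only by crossing at both of its vertices.

\begin{lemma}\label{lem:key}
Let $\gamma,\gamma'$ be arcs with $\partial\gamma+\partial\gamma'=a+a'+b+b'$ and $\ell(\gamma)+\ell(\gamma')\leq8$. If $[c(\sigma_+)]$ or $[c(\sigma_-)]$ occurs in $x_\gamma x_{\gamma'}$, then $\{\gamma,\gamma'\}=\{\alpha,\beta\}$. In all cases $\mu(x_\gamma x_{\gamma'})=0$.
\end{lemma}

\begin{proof}
Suppose that $[c(\sigma)]$ occurs, where $\sigma\in\{\sigma_+,\sigma_-\}$. Choose transverse embedded representatives of $\gamma,\gamma'$ which meet $L$ minimally. If both missed some cocore, then so would all their smoothings. This is impossible, because $c(\sigma)$ has odd intersection number with each cocore. So by the bound on lengths, $\gamma\cup\gamma'$ crosses each of the eight cocores exactly once.

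In each of the five discs cut out by $L$, the two arcs therefore consist of two segments, which pair up the four edges at the corresponding vertex. This defines a state $\tau$, and the components of $c(\tau)$ are homotopic to $\gamma$ and $\gamma'$. It has two properties:
\begin{enumerate}
\item[(i)] $c(\tau)$ has no closed component;
\item[(ii)] at a crossing of $\tau$, the two strands belong to different components.
\end{enumerate}
Property (ii) holds because $\gamma$ and $\gamma'$ are embedded, while two segments in a disc with alternating endpoints must meet. Computing $x_\gamma x_{\gamma'}$ from the diagram $c(\tau)$, we obtain the sum of the smooth states which agree with $\tau$ away from its crossings. Hence, at every vertex, $\tau$ either is a crossing or agrees with $\sigma$.

Consider the vertices $1$ and $2$. If $\tau$ agrees with $\sigma$ at both, then $\alpha_1\cup\beta_1$ is a closed component, contrary to (i). If it agrees with $\sigma$ at exactly one of them, then $\alpha_1$ and $\beta_1$ belong to the same component. They lie on the two strands of the crossing at the other vertex, contrary to (ii). So $\tau$ has crossings at $1$ and $2$. The same argument with $\alpha_4,\beta_3$ shows that it has crossings at $4$ and $5$.

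It remains to consider the vertex $3$. If $\tau$ agrees with $\sigma_+$ there, then one component runs through the edges
$$\beta_0,\beta_1,\beta_2,\beta_3,\beta_4,\alpha_3,\alpha_4,\alpha_5$$
and crosses itself at $4$. If $\tau$ agrees with $\sigma_-$ there, then one component runs through
$$\alpha_0,\alpha_1,\alpha_2,\beta_4,\beta_3,\beta_2,\beta_1,\beta_0$$
and crosses itself at $1$. Both contradict (ii). Thus $\tau$ has five crossings, which means that $\{\gamma,\gamma'\}=\{\alpha,\beta\}$. The last assertion now follows from \eqref{eqn:mu}.
\end{proof}

\subsection{The bracket of the two arcs}

Fix any triangulation $\Delta$ of $\Sigma$, and form $\tB_L$ as in Section \ref{sec:length}.

\begin{theorem}[=Theorem \ref{thm1}]\label{thm:surface}
The algebra $\A(\tB_L)$ has a $\Z$-grading with finite dimensional components, and
$$\{\hat x_\alpha,\hat x_\beta\}_\Lambda\notin\A(\tB_L)$$
for every $\Lambda$ compatible with $\tB_L$. For every quantization, $\A_1$ is non-commutative, and some homogeneous component of $\A_q\otimes_R\kk(q^{1/2})$ has strictly larger dimension than the corresponding component of $\A(\tB_L)$.
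\end{theorem}

\begin{proof}
By Lemma \ref{lem:compare}, it suffices to prove the assertion on the bracket for $\Lambda=\Lambda^\Delta\oplus0$. The bracket is homogeneous of degree $(a+a'+b+b',8)$. Suppose that it lies in $\A(\tB_L)$. By Proposition \ref{prop:graded}, it is then a linear combination of monomials $t^r\hat x_\gamma\hat x_{\gamma'}$ with $r\geq0$ and with $\gamma,\gamma'$ as in Lemma \ref{lem:key}. Setting $t=1$, we find that $\{x_\alpha,x_\beta\}_{\Lambda^\Delta}$ is a linear combination of elements killed by $\mu$. This contradicts \eqref{eqn:mu}.

Adding up the components of the degree gives a $\Z$-grading with $\deg t=1$ and $\deg\hat x_\gamma=2+\ell(\gamma)$. All generators have positive degree and there are finitely many in each degree, so the homogeneous components are finite dimensional.

Now take any quantization. By induction along the quantum exchange relations, each quantum cluster variable is homogeneous of the same degree as its specialization. So each component of $\A_q$ is a finitely generated torsion-free $R$-module. It is therefore free, and its rank is the dimension of the corresponding component of $\A_1$. By Lemma \ref{lem:criterion}, $\A_1$ is non-commutative and the graded surjection $\pi$ has a nonzero kernel. This proves the last assertion.
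\end{proof}

\section{Removing the frozen variables}\label{sec:unfreeze}

In this section we make all frozen variables mutable, and attach them to an oriented triangle with five arrows on each side. Every new cluster variable will then vanish to positive order when the three variables of the triangle are scaled to zero. The use of such a degree goes back to the treatment of the Markov quiver by Berenstein-Fomin-Zelevinsky \cite{BFZ}.

\begin{theorem}[=Theorem \ref{thm2}]\label{thm:retract}
Let $\tB$ be an extended exchange matrix of full rank, with rows indexed by $K\sqcup J$. There is an invertible skew-symmetric integer matrix $B$, with four or five additional indices, whose columns indexed by $K$ are those of $\tB$ extended by zeros, such that $\A(\tB)$ is a retract of $\A(B)$ and
$$\A(B)\cap\kk(x_i:i\in K\sqcup J)=\A(\tB).$$
\end{theorem}

\subsection{The enlarged matrix}

Enlarge $J$ to a set $J'$ by adding one or two indices, so that $|K|+|J'|$ is odd. Let $G=\{1,2,3\}$ consist of three further indices, and put $I=K\sqcup J'\sqcup G$. We define a skew-symmetric $I\times I$ matrix $B$ as follows:
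\begin{itemize}
\item the columns indexed by $K$ are those of $\tB$, extended by zeros;
\item $b_{12}=b_{23}=b_{31}=5$;
\item $(b_{1j},b_{2j},b_{3j})=(2,-1,0)$ for every $j\in J'$;
\item the $J'\times J'$ block is a skew-symmetric integer matrix $C$.
\end{itemize}

\begin{lemma}
The block $C$ can be chosen so that $B$ is invertible.
\end{lemma}

\begin{proof}
Let $B_0$ be the matrix with $C=0$, and let $V\subset\Q^I$ be its kernel. Since $|I|$ is even, so is $\dim V$.

We claim that the projection $V\to\Q^{J'}$ is injective. Let $v\in V$ vanish on $J'$. The rows indexed by $G$ give $v_1=v_2=v_3$. A row indexed by $J'\setminus J$ gives $v_2=2v_1$, so $v$ vanishes on $G$. Then $v=0$ because $\tB$ has full rank.

We can therefore choose an integral skew-symmetric form $C_0$ on $\Q^{J'}$ whose pullback to $V$ is nondegenerate. The form $B_0$ is nondegenerate on a complement of $V$. In a basis adapted to this splitting, we see that the coefficient of $s^{\dim V}$ in $\det(B_0+sC_0)$ is nonzero. So $C=sC_0$ works for all but finitely many integers $s$.
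\end{proof}

We fix such a $C$ and regard all indices in $I$ as mutable. Mutations in directions belonging to $K$ produce the same variables for $B$ as for $\tB$. Hence $\A(B)$ contains the polynomial extension
$$\A':=\A(\tB)[x_j:j\in J'\setminus J].$$

\subsection{The component of degree zero}

\begin{notation}
For a Laurent polynomial $f$ in the initial cluster of $B$, we write $f=\sum_Df_D$, where $f_D$ is homogeneous of total degree $D$ in $x_1,x_2,x_3$.
\end{notation}

For this degree, $E_k$ is homogeneous of degree $0$ if $k\in K$, and of degree $5$ if $k\in G$. It is not homogeneous if $k\in J'$.

\begin{lemma}\label{lem:degree}
Let $u$ be a cluster variable of $\A(B)$.
\begin{enumerate}
\item If $u_D\neq0$, then $D\geq0$, and the exponents of $x_1,x_2,x_3$ in $u_D$ are all at least $-D/2$. In particular $u_0$ does not involve $x_1,x_2,x_3$.
\item No negative power of $x_j$, $j\in J'$, occurs in $u_0$.
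\item $u_0$ is a Laurent polynomial in every cluster of $\A(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $u$ satisfies the divisibility conditions of Theorem \ref{thm:known}(2). By homogeneity of the $E_k$, each $u_D$ satisfies those with $k\in K\sqcup G$.

(1) Write $u_D=P/(x_1^{r_1}x_2^{r_2}x_3^{r_3})$, where the $r_i\geq0$ are minimal such that $P$ is a polynomial in $x_1,x_2,x_3$ over the field generated by the other variables. Put $r=\max_ir_i$. If $r=0$ there is nothing to prove. Otherwise choose $i$ with $r_i=r$. Then $P|_{x_i=0}$ is a nonzero binary form of degree $D+r_1+r_2+r_3$. It is divisible by $E_i^r$ in the Laurent polynomial ring, and hence in the polynomial ring, since $E_i$ is coprime to all monomials. Thus $5r\leq D+3r$, that is, $r\leq D/2$.

(2) Suppose that $u_0$ contains a monomial $x^m$ with $m_j<0$. The coefficient of $x_j^{m_j}$ in $u$ is divisible by $E_j$, which is a monomial times $1+x^{b_j}$. So $u$ also contains $x^{m+sb_j}$ for some integer $s\neq0$. By (1), the exponents of $x_1,x_2,x_3$ in this monomial are $(2s,-s,0)$, and its degree is $s$. Applying (1) again gives $s\geq0$ and $-s\geq-s/2$, a contradiction.

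(3) We have seen that $u_0$ satisfies the divisibility conditions for $k\in K$. Those for $k\in J'\sqcup G$ are vacuous by (1) and (2). Now apply Theorem \ref{thm:known}(2).
\end{proof}

The following rigidity property of cluster variables is close to the tropical arguments of Qin \cite{Qin}; we give a direct proof.

\begin{lemma}\label{lem:rigid}
Let $u$ be a cluster variable, and let $f\neq0$ be a Laurent polynomial in every cluster. If every monomial in the initial expansion of $f$ occurs in that of $u$, then $f$ is a scalar multiple of $u$.
\end{lemma}

\begin{proof}
Call $v\in\mathbb{R}^I$ {\em generic} if its coordinates are linearly independent over $\Q$. A cluster and a generic $v$ determine a {\em generic monomial valuation} of the fraction field, whose value on a Laurent polynomial in that cluster is the minimum of $\langle v,m\rangle$ over its exponents $m$.

Under the mutation at $k$, the value of the new variable is $-v_k$ plus an integer combination of the other coordinates. So the values on the new cluster again form a generic vector. Distinct monomials in the new cluster then have distinct values, and the valuation is a generic monomial valuation for the new cluster too. The set of these valuations is therefore the same for all clusters.

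By hypothesis, each of them is nonnegative on $f/u$. Expand $f/u$ in a cluster containing $u$. Every exponent $m$ of this Laurent polynomial satisfies $\langle v,m\rangle\geq0$ for all generic $v$, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
By Lemma \ref{lem:degree}(1), elements of $\A(B)$ have no components of negative degree. So $\rho(f):=f_0$ defines a ring homomorphism on $\A(B)$. It is the identity on $\A'$, and we claim that its image is $\A'$.

Let $u$ be a cluster variable with $u_0\neq0$. By Lemmas \ref{lem:degree}(3) and \ref{lem:rigid} we have $u=u_0$. Hence $u\notin\{x_1,x_2,x_3\}$, and no negative power of $x_i$ occurs in $u$ for $i\in J'\sqcup G$. By Theorem \ref{thm:known}(3), some cluster contains $u$ together with all of these $x_i$, and it is reached from the initial cluster by mutations in directions belonging to $K$. So $u$ is either a cluster variable of $\A(\tB)$ or one of the $x_j$, $j\in J'$. This proves the claim.

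Composing $\rho$ with the map $\A'\to\A(\tB)$ which sends $x_j$ to $0$ for $j\in J'\setminus J$, we obtain a retraction of $\A(B)$ onto $\A(\tB)$. It fixes every element of $\A(B)$ which involves only the $x_i$ with $i\in K\sqcup J$. All such elements therefore lie in $\A(\tB)$.
\end{proof}

\subsection{A coefficient-free counterexample}

\begin{theorem}[=Theorem \ref{thm3}]\label{thm:main}
Let $B$ be the matrix constructed above from the matrix $\tB_L$ of Theorem \ref{thm:surface}. It has size at most $30$, it admits quantizations, and
$$\{\hat x_\alpha,\hat x_\beta\}_\Lambda\notin\A(B)$$
for every $\Lambda$ compatible with $B$. For every quantization, $\A_1$ is non-commutative and has zero divisors. The only Poisson bracket on $\A(B)$ for which all clusters are log-canonical is zero.
\end{theorem}

\begin{proof}
A triangulation of $\Sigma$ has $|M|-3\chi(\Sigma)=|M|+9$ interior arcs and $|M|$ boundary arcs. So $\tB_L$ has $2|M|+10$ rows, and $B$ has $2|M|+14\leq30$. The matrix $|\det B|\,(B^T)^{-1}$ is a quantization.

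Let $\Lambda$ be compatible with $B$, and consider the extended exchange matrix formed by the columns of $B$ indexed by $K$. Both $\Lambda$ and the extension of $\Lambda^\Delta$ by zeros are compatible with it. Lemma \ref{lem:compare} gives
$$\{\hat x_\alpha,\hat x_\beta\}_\Lambda=c\,\{\hat x_\alpha,\hat x_\beta\}_{\Lambda^\Delta\oplus0}+c'\,\hat x_\alpha\hat x_\beta,\qquad c\neq0.$$
The right-hand side lies in $\kk(x_i:i\in K\sqcup J)$, and it does not lie in $\A(\tB_L)$ by Theorem \ref{thm:surface}. By Theorem \ref{thm:retract}, it does not lie in $\A(B)$. The assertions on $\A_1$ follow from Lemma \ref{lem:criterion}.

For the last assertion we argue as in \cite{GSV}. A Poisson bracket on $\A(B)$ for which the initial cluster is log-canonical extends to the fraction field as $\{\cdot,\cdot\}_\Lambda$ for some skew-symmetric $\Lambda$. If $\{x_k',x_j\}$ is a scalar multiple of $x_k'x_j$ for all $j\neq k$, then the two exponents of $x_k'$ have the same pairing with the $j$-th basis vector. So \eqref{eqn:compatible} holds for some scalars $d_k$, possibly zero.

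The quiver of $B$ is connected: $K$ is connected, some vertex of $K$ is joined to a boundary arc, and every vertex of $J'$ is joined to the triangle $G$. As in the proof of Lemma \ref{lem:compare}, all $d_k$ are therefore equal. They cannot be nonzero, since $\A(B)$ is not closed under any compatible bracket. Hence $B^T\Lambda=0$, and $\Lambda=0$ because $B$ is invertible.
\end{proof}

\end{document}
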